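\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\del}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Weak dispersion and the critical exponent of semilinear wave
  equations in periodic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study the equation $\del_t^2u=\Delta u+|u|^p$ on the lattice
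  $\Z^n$, $n\in\{2,3\}$, and determine all powers $p$ for which small
  localized data lead to global solutions. On $\Z^2$ these are the
  powers $p>7/2$, and on $\Z^3$ they are the powers $p\ge1+\sqrt2$.
  Both answers differ from the Euclidean ones. In two dimensions the
  threshold lies below the Strauss exponent, and in three dimensions
  the Strauss exponent itself admits global solutions. The blow-up
  half of the result holds also in every periodic medium on $\R^n$
  with $C^1$ coefficients. The proofs rest on a principle from
  Bloch-wave homogenization: a wave of length $L$ follows the
  homogenized equation up to times of order $L^3$, and it disperses
  afterwards.
\end{abstract}

\section{Introduction}

A small solution of a nonlinear wave equation exists for all times if
it spreads faster than the nonlinearity can amplify it. For the
nonlinearity $|u|^p$ in a homogeneous medium, the outcome of this
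competition is decided by the Strauss exponent. In a periodic
structure waves spread in a different way, since even very long waves
are weakly dispersive. We ask what this does to the critical exponent.

The equation under consideration is
\begin{equation}\label{eq:wave}
  \del_t^2u(t,x)=\cL u(t,x)+|u(t,x)|^p,\qquad t\ge0,\ x\in X,
\end{equation}
with a power $p>1$ and the initial condition
\begin{equation}\label{eq:initial}
  u(0,\cdot)=u_0,\qquad \del_tu(0,\cdot)=u_1 .
\end{equation}

\begin{assumption}\label{ass}
  The dimension is $n\in\{2,3\}$, the data $u_0,u_1\in L^1(X)$ are
  real, and one of the following two cases holds.
  \begin{itemize}
  \item[(L)] $X=\Z^n$ with the counting measure, and
    $\cL u(x)=\sum_{|y-x|=1}(u(y)-u(x))$.
  \item[(P)] $X=\R^n$ and $\cL u=\nabla\cdot(a\nabla u)$, where
    $a\in C^1(\R^n,\R^{n\times n})$ is $\Z^n$-periodic, symmetric and
    uniformly positive definite.
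  \end{itemize}
\end{assumption}

In case (L), equation \eqref{eq:wave} is an ordinary differential
equation in $\ell^\infty(\Z^n)$. It has a unique maximal solution
$u\in C^2([0,T_*);\ell^\infty)$, and $u$ is unbounded if $T_*<\infty$.
In both cases we call a real function $u$ a \emph{global weak
solution} if $\sup_y\int_0^T\int_{|x-y|\le1}|u|^p<\infty$ for every
$T$, and if
\begin{equation}\label{eq:weak}
  \int_0^\infty\!\!\int_X|u|^p\Phi
  +\int_X\big(u_1\Phi(0)-u_0\del_t\Phi(0)\big)
  =\int_0^\infty\!\!\int_X u\,(\del_t^2-\cL)\Phi
\end{equation}
for all smooth $\Phi$ with compact support in $[0,\infty)\times X$.

For the Euclidean Laplacian, small solutions with smooth and compactly
supported data are global exactly for $p>p_S(n)$, where
\[
  p_S(2)=\frac{3+\sqrt{17}}2=3.56\ldots,\qquad p_S(3)=1+\sqrt2 .
\]

\paragraph{Main result.} On the lattice, the range $p\le p_S(n)$ of
blow-up has to be replaced by
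\begin{equation}\label{eq:range}
  1<p\le\frac72\quad\text{for } n=2,\qquad\qquad
  1<p<1+\sqrt2\quad\text{for } n=3 .
\end{equation}

\begin{theorem}\label{thm:main}
  Let Assumption \ref{ass} hold in case (L), and let $p>1$.
  \begin{enumerate}
  \item {\bf Blow-up.} Let $p$ satisfy \eqref{eq:range}. If
    $(u_0,u_1)\ne(0,0)$ and $\sum_xu_1(x)\ge0$, then $T_*<\infty$.
  \item {\bf Global existence.} Let $n=2$ and $p>7/2$, or let $n=3$
    and $p\ge1+\sqrt2$. There is $\delta_0=\delta_0(n,p)>0$ such that
    \begin{equation}\label{eq:small}
      \delta:=\sum_x(1+|x|)\big(|u_0(x)|+|u_1(x)|\big)\le\delta_0
    \end{equation}
    implies $T_*=\infty$ and $\sup|u|\le C\delta$.
  \end{enumerate}
\end{theorem}

By scaling, the same thresholds apply to the semi-discrete finite
difference scheme with any mesh size; only $\delta_0$ depends on the
mesh. The first part of the theorem is a special case of the following
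statement, which covers continuous media as well.

\begin{theorem}\label{thm:blowup}
  Let Assumption \ref{ass} hold in case (L) or (P), let $p$ satisfy
  \eqref{eq:range}, and let $(u_0,u_1)\neq(0,0)$ with $\int_Xu_1\ge0$.
  Then \eqref{eq:wave}--\eqref{eq:initial} has no global weak
  solution.
\end{theorem}

We make no claim about global existence in case (P).

\subsection*{Comparison with the literature}

The Euclidean threshold was found by John \cite{John} for $n=3$ and by
Glassey \cite{Gl1,Gl2} for $n=2$. Schaeffer \cite{Schaeffer} proved
blow-up for $p=p_S(n)$ in these two dimensions. The conjecture of
Strauss \cite{Strauss} for general $n$ was settled in a long series of
works, among them \cite{Sideris,GLS,YZ,Zhou}. Extensions to variable
coefficients, such as \cite{SW,WY}, concern media that become
homogeneous at infinity. The argument of Kato \cite{Kato} does not
need such a condition, but it reaches only $p\le(n+1)/(n-1)$.

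For the lattice, Monticelli, Punzo and Somaglia \cite{MPS} obtained
non-existence in Kato's range, that is, for $p\le3$ on $\Z^2$ and for
$p\le2$ on $\Z^3$. We know of no blow-up result for small data beyond
this range, either on the lattice or in general periodic media. The
Euclidean proofs use a positive fundamental solution or the support
property $|x|\le t+C$. Neither is available on the lattice, and in a
periodic medium signals can be faster than the homogenized speed.

Global existence on lattices is usually derived from the decay of the
fundamental solution. The sharp rates for $n=2,3$ are due to Schultz
\cite{Schultz}, who also applied them to nonlinear equations; see
\cite{BCH,CI} for higher dimensions and for the Klein--Gordon
equation. Combined with the $\ell^p$-argument of Mielke and Patz
\cite{MielkePatz}, these rates give global solutions for $p>7/2$ on
$\Z^2$ and for $p>20/7$ on $\Z^3$. The two-dimensional existence
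statement of Theorem \ref{thm:main} is thus a short consequence of
known tools. To our knowledge, the other three statements are new: the
blow-up for $3<p\le7/2$ on $\Z^2$, the blow-up for $2<p<1+\sqrt2$ on
$\Z^3$, and the global existence on $\Z^3$ down to and including
$1+\sqrt2$.

\paragraph{The role of weak dispersion.}
Our starting point is the work of Dohnal, Lamacz and Schweizer
\cite{DLS} on linear waves, which builds on \cite{SanSym,Lamacz}. They
reduce a long wave to the lowest Bloch band and expand the eigenvalue
of that band. The expansion has no cubic term. As a result, a wave of
length $L$ obeys the homogenized equation until $t\sim L^3$, and from
then on the quartic term disperses it. In the scaling of \cite{DLS},
this is the time $\varepsilon^{-2}$.

We use both sides of this principle. For blow-up, a positive solution
of the homogenized equation serves as a test function up to the time
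$L^3$. This links the size of $u$ on the scales $L$ and $L^3$, and the
link can be iterated. For global existence, the point is that a source
at time $S$ emits mainly waves of length at most $S$, which disperse
after the time $S^3$. The solution at time $T$ therefore hardly
remembers sources at times $S\ll T^{1/3}$. This removes the
logarithmic accumulation that causes blow-up on $\R^3$ for
$p=1+\sqrt2$.

Several other ideas are borrowed. Taylor polynomials of Bloch waves
are used as in Benoit and Gloria \cite{BG}. Inequality
\eqref{eq:upper} comes from the test function method \cite{MP}, with
exponentially decaying test functions as in \cite{MPS}. Testing with
solutions of the free wave equation goes back to \cite{YZ,Zhou}, see
also \cite{ISW}. The weights and the exponent $p+1$ in Section
\ref{sec:global} are those of Georgiev, Lindblad and Sogge \cite{GLS}.

\smallskip
Section \ref{sec:blowup} contains the proof of Theorem
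\ref{thm:blowup}. Section \ref{sec:disp} collects estimates for linear
lattice waves. In Section \ref{sec:global} we derive a weighted
space-time estimate and complete the proof of Theorem \ref{thm:main}.
We write $\la x\ra=(1+|x|^2)^{1/2}$, and $p'$ is the exponent conjugate
to $p$. The symbol $\lesssim$ hides constants that do not depend on
the scale parameters.

\section{Blow-up from a Bloch wave expansion}
\label{sec:blowup}

In this section, both cases of Assumption \ref{ass} are admitted.

\subsection{Test functions that are adapted to the medium}

For a matrix $A$ we write $AD^2=\sum_{i,j} A_{ij}\del_i\del_j$.

\begin{lemma}[Adaptation]\label{lem:adapt}
  There are a symmetric positive definite matrix $A$ and an operator
  \[
    \cJ\varphi=\varphi+\sum_{1\le|\alpha|\le3}\psi_\alpha\,
    \del^\alpha\varphi
  \]
  with real, bounded, periodic coefficients $\psi_\alpha$ such that,
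  for all $\varphi\in C^\infty(\R^n)$ and $x\in X$,
  \begin{equation}\label{eq:residual}
    \big|\cL\cJ\varphi-\cJ(AD^2\varphi)\big|(x)
    \le C\max_{4\le|\alpha|\le5}\ \sup_{|y-x|\le1}
    |\del^\alpha\varphi(y)| .
  \end{equation}
  In case (P), $\psi_\alpha\in W^{2,r}_{\rm loc}$ for all $r<\infty$.
\end{lemma}

\begin{proof}
  In case (L) we take $A=\mathrm{id}$ and $\psi_\alpha=0$. Then
  \eqref{eq:residual} is Taylor's formula.

  In case (P) we consider the periodic eigenvalue problem
  \[
    -(\nabla+\ri k)\cdot\big(a(\nabla+\ri k)\psi(\cdot,k)\big)
    =\mu(k)\psi(\cdot,k).
  \]
  For $k=0$ the lowest eigenvalue is $0$, and it is simple. For small
  $k$, the lowest eigenvalue $\mu(k)$ and its eigenfunction with mean
  value $1$ are therefore analytic in $k$. By elliptic regularity, the
  eigenfunction is analytic with values in $W^{2,r}$ of the periodicity
  cell. We have $\psi(\cdot,0)=1$, and $A:=\frac12D^2\mu(0)$ is the
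  positive definite homogenized matrix, see \cite{CV}. Complex
  conjugation gives $\mu(-k)=\mu(k)$ and
  $\psi(\cdot,-k)=\overline{\psi(\cdot,k)}$. Hence, as in \cite{DLS},
  \[
    \mu(k)=Ak\cdot k+O(|k|^4).
  \]
  Moreover, the Taylor polynomial of $\psi$ of degree three has the
  form $\psi^{(3)}(x,k)=\sum_{|\alpha|\le3}\psi_\alpha(x)(\ri k)^\alpha$
  with real $\psi_\alpha$ and $\psi_0=1$.

  The symbol of the differential operator $\cL\cJ-\cJ AD^2$ is
  \[
    e^{-\ri k\cdot x}(\cL+Ak\cdot k)
    \big(\psi^{(3)}(x,k)e^{\ri k\cdot x}\big).
  \]
  This is a polynomial in $k$ of degree at most five. By the eigenvalue
  equation it is $O(|k|^4)$, so it contains only the degrees four and
  five. The corresponding coefficients involve only $a$, $\nabla a$,
  $\psi_\alpha$ and $\nabla\psi_\alpha$, which are bounded.
\end{proof}

We apply $\cJ$ in the space variable. Let $\varphi(t,x)$ be smooth and
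vanish for large $t$, and let all its derivatives decay exponentially
in $x$. Then \eqref{eq:weak} remains valid for $\Phi=\cJ\varphi$. To
see this, one mollifies the $\psi_\alpha$, cuts off at large $|x|$,
and passes to the limit with the uniformly local $L^p$-bound on $u$.

We set $g(x)=e^{-\la x\ra}$ and note that $|\del^\alpha g|\le C_\alpha
g$. Let $\Theta$ be the solution of the Euclidean wave equation on
$\R^n$ with $\Theta(-1,\cdot)=0$ and $\del_t\Theta(-1,\cdot)=g$.

\begin{lemma}[A positive free wave]\label{lem:theta}
  For $t\ge0$ we have $\Theta>0$ and $|\del_x^\alpha\Theta|\le
  C_\alpha\Theta$. For $0\le t\le1$ we have $\Theta\ge cg$ with $c>0$.
  For $t\ge0$ and all space-time derivatives,
  \begin{equation}\label{eq:theta}
    |\del_{t,x}^\alpha\Theta(t,x)|\le C_\alpha\la t\ra^{-\frac{n-1}2}
    \la t-|x|\ra^{-\frac{n-1}2-|\alpha|}\,e^{-(|x|-t)_+/2}.
  \end{equation}
\end{lemma}

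\begin{proof}
  Since $n\le3$, the function $\Theta(t,\cdot)$ is the convolution of
  $g$ with a non-negative measure of mass $t+1$ that is supported in
  $\{|x|\le t+1\}$. This gives the assertions that precede
  \eqref{eq:theta}.

  For smooth data in a fixed ball, \eqref{eq:theta} is the classical
  decay estimate \cite[Section 6.2]{Hormander}, with a constant that
  depends on finitely many derivatives of the data. We write
  $g=\sum_{y\in\Z^n}g_y$ with a partition of unity. The derivatives of
  $g_y$ are $O(e^{-|y|})$, and a translation by $y$ changes the
  algebraic weights at most by a power of $\la y\ra$. The wave
  generated by $g_y$ vanishes unless $|x|-t\le|y|+C$. Summation over
  $y$ gives \eqref{eq:theta}.
\end{proof}

\subsection{Two inequalities for the nonlinear term}

We argue by contradiction and assume that $u$ is a global weak
solution with data as in Theorem \ref{thm:blowup}. For $L\ge1$ we set
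\[
  g_L(x):=g(A^{-1/2}x/L),\qquad
  M(L):=\int_0^L\!\!\int_X|u|^pg_L .
\]
The function $M$ is finite and non-decreasing. The data do not vanish,
so $u\not\equiv0$, and $M(L)\ge c>0$ for large $L$.

\begin{lemma}[Comparison of scales]\label{lem:scales}
  As $L\to\infty$,
  \begin{equation}\label{eq:upper}
    M(L)\le CL^{n+1-2p'}+o(1).
  \end{equation}
  Let $p\ge2$, and set $b:=3n+1-2(n-1)p$ and
  $\kappa:=(n-1)(\frac12-\frac1p)\ge0$. For large $L$ and $T=L^3$,
  \begin{equation}\label{eq:lower}
    L^bM(L)^p\lesssim\int_0^{2T}\!\!\int_X
    \Big(\frac{t+L}T\Big)^{\kappa p}|u|^pg_{2T}\lesssim M(2L^3).
  \end{equation}
\end{lemma}

\begin{proof}
  We fix a smooth function $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$
  on $[0,1]$ and $\zeta=0$ on $[2,\infty)$.

  \smallskip{\em Step 1. The upper bound.} We use
  $\Phi=\zeta(t/L)^m\cJ g_L$ with an integer $m>2p'$. For large $L$ we
  have $\frac12g_L\le\cJ g_L\le2g_L$, and Lemma \ref{lem:adapt} gives
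  $|\cL\cJ g_L|\lesssim L^{-2}g_L$. Hence
  $|(\del_t^2-\cL)\Phi|\lesssim L^{-2}\zeta(t/L)^{m-2}g_L$. By Young's
  inequality, the right hand side of \eqref{eq:weak} is at most
  \[
    \frac12\iint|u|^p\Phi+CL^{-2p'}\int_0^{2L}\!\!\int_Xg_L .
  \]
  The data term in \eqref{eq:weak} tends to $g(0)\int u_1\ge0$. This
  proves \eqref{eq:upper}.

  \smallskip{\em Step 2. A test function that lives until $T=L^3$.}
  The function
  \[
    \varphi(t,x):=\Theta(t/L,A^{-1/2}x/L)
  \]
  solves the homogenized equation $\del_t^2\varphi=AD^2\varphi$. We
  use $\Phi=\zeta(t/T)\cJ\varphi$. For large $L$, Lemma
  \ref{lem:theta} gives $\cJ\varphi\ge\varphi/2$. Therefore
  $\Phi\ge0$, and $\Phi\ge cg_L$ for $t\le L$. The data term tends to
  $\Theta(0,0)\int u_1\ge0$. Since $M$ is bounded below, the left hand
  side of \eqref{eq:weak} is at least $cM(L)$ for large $L$.

  On the right hand side we have
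  \[
    (\del_t^2-\cL)\Phi
    =\zeta\,\big(\cJ(AD^2\varphi)-\cL\cJ\varphi\big)
    +\frac2T\zeta'\,\cJ\del_t\varphi+\frac1{T^2}\zeta''\,\cJ\varphi .
  \]
  Each of the three terms is bounded by $CL^{-4}W(t/L,A^{-1/2}x/L)$,
  where
  \[
    W(\tau,\xi):=\la\tau\ra^{-\frac{n-1}2}
    \la\tau-|\xi|\ra^{-\frac{n+1}2}e^{-(|\xi|-\tau)_+/4}.
  \]
  For the first term this follows from \eqref{eq:residual} and
  \eqref{eq:theta}. For the second we use $TL=L^4$. For the third we
  use $T^2=L^6$ and the bound
  $\la\tau-|\xi|\ra e^{-(|\xi|-\tau)_+/4}\lesssim L^2$, which holds for
  $\tau\le2L^2$.

  \smallskip{\em Step 3. H\"older's inequality.} In the variables
  $\tau=t/L\le2L^2$ and $\xi=A^{-1/2}x/L$ we have
  $g_{2T}^{-1/p}\lesssim e^{(|\xi|-\tau)_+/8}$. Integration over $X$
  yields
  \[
    \big\|g_{2T}^{-1/p}(\del_t^2-\cL)\Phi(t)\big\|_{L^{p'}(X)}
    \lesssim L^{\frac n{p'}-4}\la t/L\ra^{\kappa}
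    \lesssim L^{\frac n{p'}-4+2\kappa}\Big(\frac{t+L}T\Big)^\kappa .
  \]
  In case (L), the sum is comparable to the integral, because the
  majorant changes only by a bounded factor over unit distances.
  H\"older's inequality in space and time now gives
  \[
    M(L)\lesssim L^{\frac{n+3}{p'}-4+2\kappa}
    \bigg(\int_0^{2T}\!\!\int_X\Big(\frac{t+L}T\Big)^{\kappa p}
    |u|^pg_{2T}\bigg)^{1/p}.
  \]
  The exponent of $L$ equals $-b/p$. This is the first inequality in
  \eqref{eq:lower}. The second holds since $t+L\le3T$.
\end{proof}

\subsection{Iteration over the scales}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
  If $p<(n+1)/(n-1)$, then \eqref{eq:upper} gives $M(L)\to0$, a
  contradiction. We can therefore assume $p\ge3$ for $n=2$ and $p\ge2$
  for $n=3$.

  \smallskip{\em Step 1. Powers below the threshold.} Let
  $\beta:=\liminf_{L\to\infty}\log M(L)/\log L$. Lemma
  \ref{lem:scales} shows
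  \[
    0\le\beta\le n+1-2p',\qquad 3\beta\ge p\beta+b .
  \]
  For $n=2$ and $3\le p<7/2$ this is impossible, since $b=7-2p>0$.
  For $n=3$ and $2\le p<1+\sqrt2$ we obtain
  \[
    \frac{10-4p}{3-p}\le\beta\le\frac{2p-4}{p-1}.
  \]
  The inequality between the outer terms is equivalent to
  $p^2-2p-1\ge0$, which is false.

  \smallskip{\em Step 2. The case $n=2$, $p=7/2$.} Now $b=0$ and
  $\kappa>0$. If $M$ were bounded, then $u\in L^p((0,\infty)\times X)$.
  By dominated convergence, the middle term of \eqref{eq:lower} would
  tend to zero, which contradicts $M(L)\ge c$. Hence $M(L)\to\infty$.

  By \eqref{eq:lower}, a suitable multiple $\tilde M$ of $M$ satisfies
  $\tilde M(2L^3)\ge\tilde M(L)^{7/2}$ for large $L$. We choose a large
  $L_0$ with $\tilde M(L_0)\ge e$ and set $L_{j+1}=2L_j^3$. Then
  $\log\tilde M(L_j)\ge(7/2)^j$, while $\log L_j\le C3^j$. This
  contradicts \eqref{eq:upper}.
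\end{proof}

\section{Dispersion on the lattice}
\label{sec:disp}

From now on we consider case (L). On the torus $\T^n=(\R/2\pi\Z)^n$,
the operator $-\cL$ has the symbol
\begin{equation}\label{eq:omega}
  \omega(k)^2=\sum_j4\sin^2\frac{k_j}2
  =|k|^2-\frac1{12}\sum_jk_j^4+O(|k|^6),\qquad\omega\ge0 .
\end{equation}
A function of $k$ is identified with the corresponding Fourier
multiplier, and $\|\cdot\|_r$ is the norm of $\ell^r(\Z^n)$. We set
$U(t)=e^{-\ri t\omega}$ and denote the convolution kernel of
$\sin(t\omega)/\omega$ by $G(t,\cdot)$. The solution of
$(\del_t^2-\cL)u=F$ with vanishing data is
\[
  \cG F(t)=\int_0^tG(t-s)*F(s)\,ds .
\]
For $k\ne0$, the group velocity $v=\nabla\omega$ satisfies
\begin{equation}\label{eq:velocity}
  v_j=\frac{\sin k_j}\omega,\qquad
  1-|v|^2=\frac4{\omega^2}\sum_j\sin^4\frac{k_j}2
  \in\Big[\frac{\omega^2}{12},\frac{\omega^2}4\Big].
\end{equation}
We use the following result without proof.

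\begin{theorem}[Schultz \cite{Schultz}]\label{thm:schultz}
  For $t\ge0$ we have $\|G(t)\|_\infty\le C(1+t)^{-2/3}$ if $n=2$, and
  $\|G(t)\|_\infty\le C(1+t)^{-7/6}$ if $n=3$.
\end{theorem}

Until the proof of the main theorem, the dimension is $n=3$. The next
lemma is a substitute for the finite speed of propagation. It is
proved in Appendix \ref{app:speed}.

\begin{lemma}[Speed of propagation]\label{lem:speed}
  For $t\ge0$ and $z\in\Z^3$,
  \begin{equation}\label{eq:tail}
    |G(t,z)|\le t\,e^{2t-|z|}.
  \end{equation}
  For $r\ge0$, $t\in\R$ and rapidly decaying $w$,
  \begin{equation}\label{eq:speed}
    \big\|(|x|-r-|t|)_+\cos(t\omega)w\big\|_2
    \lesssim\big\|(|x|-r)_+w\big\|_2
    +\la t\ra^{1/3}\log(2+|t|)\,\|w\|_2 .
  \end{equation}
\end{lemma}

\subsection{Long waves}

We fix an even function $\chi_0\in C_c^\infty((-2,2))$ with $\chi_0=1$
on $[-1,1]$. For $\xi\ge0$ we set $\chi(\xi)=\chi_0(\xi)-\chi_0(2\xi)$.
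The last factor in the following estimate comes from the quartic term
in \eqref{eq:omega}.

\begin{lemma}[Weak dispersion]\label{lem:long}
  There is $\lambda_0\in(0,1)$ such that, for $0<\lambda\le\lambda_0$
  and $t\ge0$, the kernel $G_\lambda(t)$ of
  $\chi(\omega/\lambda)\sin(t\omega)/\omega$ satisfies
  \begin{equation}\label{eq:long}
    \|G_\lambda(t)\|_\infty\lesssim
    \lambda^2(1+\lambda t)^{-1}(1+\lambda^3t)^{-1/2}.
  \end{equation}
\end{lemma}

\begin{proof}
  Let first $|z|\le t/2$. For small $\lambda_0$ we have
  $|z\pm tv(k)|\ge t/4$ on the support of the symbol. Since
  $|\del^\alpha\omega|\lesssim|k|^{1-|\alpha|}$, integration by parts
  gives $|G_\lambda(t,z)|\lesssim\lambda^2(1+\lambda t)^{-2}$, which
  suffices.

  Let now $|z|>t/2$ and $\nu=z/|z|$. The function
  $\omega(\varrho\xi)^2/\varrho^2$ is analytic in $(\varrho^2,\xi)$.
  For small $\varrho$, the rescaled level surfaces
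  $\varrho^{-1}\{\omega=\varrho\}$ thus form a smooth family of
  symmetric perturbations of the unit sphere, with positive curvature.
  By \eqref{eq:omega}, their support functions are
  \[
    h(\varrho,\nu)=1+\frac{\varrho^2}{24}\sum_j\nu_j^4+O(\varrho^4),
  \]
  and $h$ is smooth in $(\varrho^2,\nu)$. We write
  $dk=\varrho^2\,d\varrho\,d\mu_\varrho(\xi)$ with smooth measures
  $\mu_\varrho$ on these surfaces. The method of stationary phase
  \cite[Chapter VIII]{Stein} gives
  \[
    \int e^{\ri r\nu\cdot\xi}\,d\mu_\varrho(\xi)
    =\sum_\pm e^{\pm\ri rh(\varrho,\nu)}a_\pm(r,\varrho,\nu),\qquad
    |\del_r^j\del_\varrho^la_\pm|\lesssim(1+r)^{-1-j}.
  \]
  Hence $G_\lambda(t,z)$ is a linear combination of the four integrals
  \[
    \int e^{\pm\ri t\varrho}\,e^{\pm\ri|z|\varrho h(\varrho,\nu)}
    a_\pm(\varrho|z|,\varrho,\nu)\,\chi(\varrho/\lambda)\,
    \varrho\,d\varrho .
  \]
  The supremum and the total variation of the amplitude are
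  $O(\lambda(1+\lambda|z|)^{-1})$. Since $\sum_j\nu_j^4\ge1/3$, we have
  $\del_\varrho^2(\varrho h)\ge\varrho/13$ for small $\varrho$. By van
  der Corput's lemma, each integral is at most
  \[
    C\lambda(1+\lambda|z|)^{-1}\min\{\lambda,(\lambda|z|)^{-1/2}\}.
  \]
  This implies \eqref{eq:long}.
\end{proof}

\subsection{Short waves}

The number $\lambda_0$ is fixed from now on. The remaining frequencies
are described by
\[
  m:=\frac{1-\chi_0(\omega/\lambda_0)}\omega\in C^\infty(\T^3),\qquad
  K:=\operatorname{supp}m\subset\T^3\setminus\{0\}.
\]
The rate $t^{-7/6}$ is too slow for our purposes. We show that a
better rate holds outside a thin set of frequencies. Let $\sigma(k)$
be the smallest modulus of an eigenvalue of $D^2\omega(k)$, and let
\[
  N_d:=\{k\in K:\sigma(k)\le2d\}.
\]
The geometric information that we need is verified in Appendix
\ref{app:hessian}.

\begin{lemma}[The degenerate set]\label{lem:hessian}
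  The matrix $D^2\omega(k)$ is non-zero for all $k\neq0$. For
  $0<d\le1$ and $f\in C^1(\T^3)$,
  \begin{equation}\label{eq:trace}
    \int_{N_d}|f|^2\lesssim d\int_{\T^3}\big(|f|^2+|f||\nabla f|\big).
  \end{equation}
\end{lemma}

\begin{lemma}[Splitting]\label{lem:split}
  For $H\ge1$ and $d=H^{-1/5}$ there is a smooth function
  $b_H:\T^3\to[0,1]$ with $b_H=1$ on $K\setminus N_d$ and the
  following property. For $H\le1+t<2H$, the kernel of
  $b_Hm\sin(t\omega)$ is bounded by $CH^{-13/10}$. The kernels of
  $m\sin(t\omega)$ and of $(1-b_H)m\sin(t\omega)$ are bounded by
  $CH^{-7/6}$.
\end{lemma}

\begin{proof}
  The bound for $m\sin(t\omega)$ follows from Theorem
  \ref{thm:schultz}, since $\chi_0(\omega/\lambda_0)$ has a summable
  kernel. It remains to construct $b_H$ and to prove the bound
  $CH^{-13/10}$. For the latter we may assume that $H$ is large.

  \smallskip{\em Step 1. Definition of $b_H$.} Let $c>0$ be a small
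  constant. We take a partition of unity $(\beta_j)$ on $\T^3$ with
  $\beta_j\ge0$, $\operatorname{supp}\beta_j\subset B(k_j,cd/2)$ and
  $|\del^\alpha\beta_j|\lesssim d^{-|\alpha|}$, such that the closed
  balls $B_j=B(k_j,cd)$ have bounded overlap. We keep only those $j$
  for which $\operatorname{supp}\beta_j$ meets $K$. For small $c$, the
  balls $B_j$ stay away from $0$, and $E_j:=D^2\omega(k_j)$ satisfies
  \begin{equation}\label{eq:osc}
    \|D^2\omega-E_j\|\le d/2\quad\text{on }B_j .
  \end{equation}
  Let $b_H$ be the sum of the $\beta_j$ with $\sigma(k_j)\ge d$. Then
  $b_H=1$ on $K\setminus N_d$. For these $j$ we have to estimate
  \[
    I_j=\int e^{\ri(k\cdot z-t\omega(k))}\beta_j(k)m(k)\,dk .
  \]
  The opposite sign of $t$ is treated in the same way.

  \smallskip{\em Step 2. Balls without a critical point.} Assume that
  $|z/t-v(k)|<cd^2/4$ for some $k\in\operatorname{supp}\beta_j$. By
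  \eqref{eq:osc}, the map $k'\mapsto k'-E_j^{-1}(v(k')-z/t)$ is then a
  contraction of $B(k,cd/2)$ into itself. Thus $B_j$ contains a
  solution of $v=z/t$.

  If $B_j$ contains no such solution, we therefore have
  $|z/t-v|\ge cd^2/4$ on $\operatorname{supp}\beta_j$. Every
  integration by parts then gains a factor
  $C(td^4)^{-1}\lesssim H^{-1/5}$. The sum of these $I_j$ is
  $O(H^{-N})$ for every $N$.

  \smallskip{\em Step 3. Balls with a critical point.} Let $k_*\in B_j$
  satisfy $v(k_*)=z/t$. By \eqref{eq:osc}, this solution is
  non-degenerate. It gives an isolated real solution of the quadratic
  system
  \[
    c_i^2+s_i^2=1,\quad s_i=\omega z_i/t\quad(i=1,2,3),\qquad
    \omega^2=\sum_i2(1-c_i)
  \]
  in the seven unknowns $c_i,s_i,\omega$. The number of connected
  components of a real algebraic set is bounded in terms of the degree
  and the number of unknowns \cite{Milnor}. Hence only a bounded number
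  of indices $j$ occurs in this step.

  For such an index we substitute $k=k_*+t^{-1/2}|E_j|^{-1/2}y$, where
  $|E_j|=(E_j^2)^{1/2}$. By \eqref{eq:osc}, the Hessian of the new
  phase $\Psi(y)$ differs from a fixed orthogonal matrix by at most
  $1/2$. Thus $|\nabla\Psi(y)|\ge|y|/2$ on the convex image of $B_j$.
  Since $td^3\ge1$, the higher derivatives of $\Psi$ and the
  derivatives of the new amplitude are uniformly bounded. Integration
  by parts in $|y|\ge1$ shows that the $y$-integral is $O(1)$.

  All eigenvalues of $|E_j|$ are at least $d$, and by Lemma
  \ref{lem:hessian} the largest one is bounded below. We conclude
  \[
    |I_j|\lesssim t^{-3/2}|\det E_j|^{-1/2}\lesssim t^{-3/2}d^{-1}
    \lesssim H^{-13/10}. \qedhere
  \]
\end{proof}

\section{A weighted estimate and global solutions}
\label{sec:global}

We set
\[
  p_*:=1+\sqrt2,\qquad q:=p_*+1=3.414\ldots,\qquad
  \gamma:=1-\frac3q .
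\]
These numbers satisfy
\begin{equation}\label{eq:numbers}
  p_*q'=q,\qquad p_*\gamma=\frac1q,\qquad 0<2\gamma<\frac1q,\qquad
  q<\frac{24}7<\frac{86}{25}.
\end{equation}
The letters $T,Q,S,R,H$ denote dyadic numbers $1,2,4,\dots$, and
$\Lambda_T:=\log(2T)$. We decompose $[0,\infty)\times\Z^3$ into the
regions
\[
  \Omega_{T,Q}:=\big\{(t,x):\ T\le1+t+|x|<2T,\ \
  Q\le1+\big|t-|x|\big|<2Q\big\},\qquad Q\le T .
\]
The measure of $\Omega_{T,Q}$ is $O(T^3Q)$. We will consider a source
in $\Omega_{S,R}$ and observe the solution in $\Omega_{T,Q}$. The time
slices $\Sigma_s$ of $\Omega_{S,R}$ are empty for $s\ge2S$, and
\begin{equation}\label{eq:slice}
  \Sigma_s\subset\big\{y:\ |y|<2S,\ \big||y|-s\big|<2R\big\}.
\end{equation}
The spaces $L^r$ refer to space and time.

\subsection{Two estimates in $L^2$}

The lemmas of this subsection are stated for $U(t)=e^{-\ri t\omega}$.
By complex conjugation they hold for $e^{\ri t\omega}$ as well.

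The first lemma shows that a long wave which is generated near the
light cone remains near the cone. In the Euclidean case this follows
from Lorentz and scaling symmetries. On the lattice we use an exact
identity for the position operator in their place. For
$0<\lambda\le\lambda_0$ we set
$P_\lambda:=(\lambda/\omega)\chi(\omega/\lambda)$ and
\[
  \ell:=\min\{S,H\},\quad R':=R+\lambda^{-1}+H\lambda^2,\quad
  \theta:=\min\{1,\lambda R\}\min\{1,\lambda S\}.
\]

\begin{lemma}[Long waves stay near the cone]\label{lem:cone}
  Assume
  \begin{equation}\label{eq:regime}
    R\le S\le64T,\qquad H\le T\le64\max\{S,H\},
  \end{equation}
  and let $\lambda_0/T<\lambda\le\lambda_0$ and $0\le t<2T$. Let
  $F\in L^2$ be supported in the part of $\Omega_{S,R}$ where
  $H\le1+t-s<2H$. Then $u:=\int U(t-s)P_\lambda F(s)\,ds$ satisfies
  \begin{align}
    \|u\|_2^2&\lesssim\ell\,\theta\,\|F\|_{L^2}^2,\label{eq:mass}\\
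    \sum_x\big|t^2-|x|^2\big|\,|u(x)|^2
    &\lesssim\Lambda_T^2\,TSR'\,\theta\,\|F\|_{L^2}^2 .\label{eq:moment}
  \end{align}
\end{lemma}

\begin{proof}
  We write $\Gamma_s(x)=s^2-|x|^2$ and $w(s)=P_\lambda F(s)$. The
  assumptions imply $\ell T\lesssim SH$ and $R'\lesssim T$.

  \smallskip{\em Step 1. The filtered source.} The kernel of
  $P_\lambda$ is bounded by $C_N\lambda^3\la\lambda z\ra^{-N}$ for
  every $N$. By \eqref{eq:slice}, a ball of radius $1/\lambda$ contains
  at most $C\lambda^{-3}\theta_0$ points of $\Sigma_s$, where
  \[
    \theta_0:=\min\{1,\lambda R\}\min\{1,\lambda S\}^2 .
  \]
  For $y\in\Sigma_s$ we have $\big||x|-s\big|\le2R+|x-y|$ and
  $|x|+s\le4S+|x-y|$. Schur's test gives
  \begin{equation}\label{eq:filtered}
    \|w(s)\|_2+\frac{\|(|x|-s)w(s)\|_2}{R+\lambda^{-1}}
    +\frac{\|\Gamma_sw(s)\|_2}{(R+\lambda^{-1})(S+\lambda^{-1})}
    \lesssim\theta_0^{1/2}\|F(s)\|_2 .
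  \end{equation}
  We note that $\theta_0\le\theta$ and
  $(S+\lambda^{-1})\theta_0\le2S\theta$. The times $s$ range in an
  interval of length at most $2\ell$, so \eqref{eq:mass} follows.

  \smallskip{\em Step 2. The moment without absolute value.} Let
  $f(s)=U(-s)w(s)$ and $f_0=\int f(s)\,ds$, so that $u=U(t)f_0$. The
  Fourier transforms of these functions are smooth and supported in
  $\{\lambda/2\le\omega\le2\lambda\}$. On such functions we have
  $U(-s)\,x\,U(s)=x+sv$. Therefore
  \[
    Y(s):=U(-s)\Gamma_sU(s)=s^2(1-|v|^2)+sB-|x|^2,\qquad
    B:=-(x\cdot v+v\cdot x).
  \]
  We subtract this identity for two times $s\ne s'$ and use the
  symmetry of $Y(s')$ to obtain
  \begin{align*}
    \la f(s'),Bf(s)\ra
    &=\frac{\la Y(s')f(s'),f(s)\ra-\la f(s'),Y(s)f(s)\ra}{s'-s}\\
    &\qquad-(s+s')\la f(s'),(1-|v|^2)f(s)\ra .
  \end{align*}
  We integrate over $|s-s'|>\varepsilon$ and let $\varepsilon\to0$. The
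  truncated Hilbert transforms are uniformly bounded on
  $L^2(\R;\ell^2)$, and $\|Y(s)f(s)\|_2=\|\Gamma_sw(s)\|_2$. Together
  with \eqref{eq:velocity} this gives
  \[
    |\la f_0,Bf_0\ra|\lesssim
    \|\Gamma w\|_{L^2}\|w\|_{L^2}+S\lambda^2\ell\,\|w\|_{L^2}^2 .
  \]
  In the expression for $Y(t)$ we can drop the negative term $-|x|^2$.
  With \eqref{eq:filtered} and $\ell T\lesssim SH$ we find
  \begin{equation}\label{eq:signed}
    \begin{split}
    \sum_x\Gamma_t|u|^2=\la f_0,Y(t)f_0\ra
    &\le CT^2\lambda^2\ell\,\|w\|_{L^2}^2
    +CT\|\Gamma w\|_{L^2}\|w\|_{L^2}\\
    &\le CTSR'\theta\,\|F\|_{L^2}^2 .
    \end{split}
  \end{equation}

  \smallskip{\em Step 3. The exterior of the cone.} We choose
  $\tilde\chi\in C_c^\infty((0,\infty))$ with $\tilde\chi=1$ on
  $[1/2,2]$, and we write $\tilde\chi(\xi)=\int\phi(r)e^{-\ri r\xi}dr$
  with a Schwartz function $\phi$. Let $\tau=t-s\in[0,2H]$. Since
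  $\tilde\chi(-\omega/\lambda)=0$, we have
  \[
    U(\tau)w(s)=2\int\phi(r)\cos\big((\tau+r/\lambda)\omega\big)w(s)\,dr .
  \]
  We use $(|x|-t)_+\le(|x|-s-|\tau+r/\lambda|)_++|r|/\lambda$ and apply
  \eqref{eq:speed}. Because of $H^{1/3}\le\lambda^{-1}+H\lambda^2$, the
  result is
  \[
    \|(|x|-t)_+U(\tau)w(s)\|_2\lesssim
    \|(|x|-s)_+w(s)\|_2+\Lambda_T(\lambda^{-1}+H\lambda^2)\|w(s)\|_2 .
  \]
  We integrate in $s$ and obtain from \eqref{eq:filtered}
  \[
    \|(|x|-t)_+u\|_2\lesssim\Lambda_TR'(S\theta)^{1/2}\|F\|_{L^2}.
  \]
  Now $(-\Gamma_t)_+=(|x|-t)_+^2+2t(|x|-t)_+$. The Cauchy--Schwarz
  inequality, \eqref{eq:mass} and $R'\lesssim T$ show that
  $\sum_x(-\Gamma_t)_+|u|^2$ is bounded by the right hand side of
  \eqref{eq:moment}. Since $|\Gamma_t|=\Gamma_t+2(-\Gamma_t)_+$, the
  claim follows with \eqref{eq:signed}.
\end{proof}

Short waves behave in the opposite way. They are slower than the cone,
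and they meet the source only during a time of order $R$.

\begin{lemma}[Short waves cross the cone]\label{lem:cross}
  Let $F\in L^2$ be supported in $\Omega_{S,R}$, and let
  $f=\int U(-s)mF(s)\,ds$. Then, for every $H\geq1$,
  \begin{equation}\label{eq:cross}
    \|f\|_2^2\lesssim R\,\|F\|_{L^2}^2,\qquad
    \|(1-b_H)f\|_2^2\lesssim H^{-1/5}SR\,\|F\|_{L^2}^2 .
  \end{equation}
\end{lemma}

\begin{proof}
  By \eqref{eq:velocity} there is $c_0>0$ with $|v|\le1-2c_0$ on $K$.
  Integration by parts shows that the kernels of $U(\tau)m$ and
  $U(\tau)m^2$ are $O(\la z\ra^{-N})$ for $|z|\ge(1-c_0)|\tau|$.

  Let $y\in\Sigma_s$ and $y'\in\Sigma_{s'}$ with $|s-s'|\ge4R/c_0$. By
  \eqref{eq:slice}, $|y-y'|\ge(1-c_0)|s-s'|$. In this range, the norm
  of $\one_{\Sigma_{s'}}U(s'-s)m^2\one_{\Sigma_s}$ on $\ell^2$ is thus
  $O(|s-s'|^{-2})$. For all other $s,s'$ it is $O(1)$. We expand
  $\|f\|_2^2$ as a double integral and obtain the first estimate from
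  Young's inequality.

  For $|x|\ge8S$ and $y\in\Sigma_s$ we have
  $|x-y|\ge\max\{s,3|x|/4\}$, so that the kernel bound applies. It
  gives $\||x|\one_{|x|\ge8S}f\|_2\lesssim\|F\|_{L^2}$. Together with
  the first estimate, $\||x|f\|_2\lesssim SR^{1/2}\|F\|_{L^2}$. We
  apply \eqref{eq:trace} to the Fourier transform of $f$, which is
  supported in $K$, and obtain the second estimate.
\end{proof}

\subsection{A weighted Strichartz estimate}

The following theorem is the central estimate for $n=3$. The gain in
its first line has no Euclidean counterpart; it is caused by the weak
dispersion.

\begin{theorem}\label{thm:weighted}
  There is $\eta>0$ such that the quantity
  \[
    \mathsf N:=(TQ)^\gamma(SR)^{-1/q}\,
    \big\|\one_{\Omega_{T,Q}}\,\cG\,\one_{\Omega_{S,R}}
    \big\|_{L^{q'}\to L^q}
  \]
  satisfies, for all dyadic $Q\le T$ and $R\le S$,
  \begin{equation}\label{eq:weighted}
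    \mathsf N\lesssim
    \begin{cases}
      T^{-\eta}&\text{if }S\le T^{1/4},\\
      \Lambda_T^3&\text{if }T^{1/4}<S\le64T,\\
      S^{-1}&\text{if }S>64T.
    \end{cases}
  \end{equation}
\end{theorem}

\begin{proof}
  {\em Step 1. Reductions.} Let $(t,x)\in\Omega_{T,Q}$ and
  $(s,y)\in\Omega_{S,R}$ with $s\le t$. If $S>64T$, then
  $|x-y|\ge S-5T$, and \eqref{eq:tail} bounds the kernel by
  $Se^{-S/2}$. The measures of both regions are polynomial in $S$, so
  the third line of \eqref{eq:weighted} follows.

  Let $S\le64T$ from now on. We decompose $\cG$ according to the
  condition $H\le1+t-s<2H$, with dyadic $H\le T$. If
  $\max\{S,H\}<T/64$, then $1+t\le T/16$ and $|x-y|\ge7T/8$. The kernel
  is then bounded by $Te^{-T/2}$, and such parts are negligible. We can
  therefore fix $H$ and assume \eqref{eq:regime}. We decompose further
  by
  \[
    1=\chi_0(T\omega/\lambda_0)
    +\sum_{\lambda_0/T<\lambda\le\lambda_0}\chi(\omega/\lambda)
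    +\big(1-\chi_0(\omega/\lambda_0)\big),
  \]
  where $\lambda_0/\lambda$ is dyadic. Altogether there are
  $O(\Lambda_T^2)$ pieces. It suffices to show that each piece
  contributes $O(1)$ to $\mathsf N$, and that it contributes at most a
  fixed negative power of $T$ if $S\le T^{1/4}$.

  If a piece has norm $N_2$ on $L^2$ and a kernel that is bounded by
  $N_\infty$, then the Riesz--Thorin theorem bounds its norm from
  $L^{q'}$ to $L^q$ by
  \begin{equation}\label{eq:RT}
    N_2^{2/q}N_\infty^{1-2/q}.
  \end{equation}
  To estimate $N_2$, we fix $t$ and apply Lemma \ref{lem:cone} or Lemma
  \ref{lem:cross} to $F_t:=\one_{\{H\le1+t-s<2H\}}F$. We then integrate
  in $t$ and use $\int\|F_t\|_{L^2}^2\,dt\le H\|F\|_{L^2}^2$.

  \smallskip{\em Step 2. The lowest frequencies.} The kernel of the
  piece with $\chi_0(T\omega/\lambda_0)$ is bounded by
  $C\int_{|k|\le C/T}|k|^{-1}dk\lesssim T^{-2}$. By H\"older's
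  inequality, its contribution to $\mathsf N$ is at most a constant
  times
  \[
    (TQ)^\gamma(SR)^{-1/q}\,T^{-2}(T^3Q)^{1/q}(S^3R)^{1/q}
    =\frac{S^{2/q}Q^{1-2/q}}T\le\Big(\frac ST\Big)^{2/q}.
  \]

  \smallskip{\em Step 3. Long waves.} For $Q\ge2$ we have
  $|t^2-|x|^2|\ge TQ/4$ on $\Omega_{T,Q}$. For $Q=1$ we have
  $\ell\le SR'/Q$. For the piece with $\chi(\omega/\lambda)$, Lemmas
  \ref{lem:cone} and \ref{lem:long} therefore give
  \[
    N_2^2\lesssim\Lambda_T^2\,\lambda^{-2}H\theta\,
    \min\Big\{\ell,\frac{SR'}Q\Big\},\qquad
    N_\infty\lesssim\frac\lambda H\,(1+H\lambda^3)^{-1/2}.
  \]
  Since $0<\gamma<1/q$, we can estimate
  $\min\{\ell,SR'/Q\}^{1/q}\le\ell^{1/q-\gamma}(SR'/Q)^\gamma$. Hence
  \eqref{eq:RT} is at most a constant times
  \begin{equation}\label{eq:product}
    \Lambda_T\,Q^{-\gamma}\cdot
    \Big[H^{-\gamma}\ell^{\frac1q-\gamma}S^\gamma\Big]\cdot
    \Big[(\theta/\lambda)^{\frac1q}(\lambda R')^\gamma
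    (1+H\lambda^3)^{\frac1q-\frac12}\Big].
  \end{equation}
  The first bracket is $O(S^{1/q}T^{-\gamma})$. If $H\ge T/64$, this
  follows from $\ell\le S$. If $S\ge T/64$, it follows from
  $\ell\le H\le T$ and $2\gamma<1/q$. In the second bracket we use
  \[
    \frac\theta\lambda\le\frac{2R\min\{1,\lambda S\}}{1+\lambda R},
    \qquad\lambda R'\le(1+\lambda R)(1+H\lambda^3).
  \]
  The powers of $1+\lambda R$ can be dropped because $\gamma<1/q$. The
  contribution to $\mathsf N$ is thus at most
  \begin{equation}\label{eq:gain}
    C\Lambda_T\,\min\{1,\lambda S\}^{\frac1q}\,
    (1+H\lambda^3)^{-(\frac2q-\frac12)} .
  \end{equation}
  Since $q<4$, this is $O(\Lambda_T)$. The additional factor
  $\Lambda_T$ is accounted for by the exponent $3$ in
  \eqref{eq:weighted}.

  Let $S\le T^{1/4}$ with $T$ large. Then $H\ge T/64$. If
  $\lambda\le T^{-7/24}$, we have $\lambda S\le T^{-1/24}$. Otherwise
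  $H\lambda^3\ge T^{1/8}/64$. In both cases, \eqref{eq:gain} is bounded
  by a fixed negative power of $T$.

  \smallskip{\em Step 4. Short waves.} The remaining piece has the
  symbol $m\sin((t-s)\omega)$. We use $(TQ)^\gamma\le T^{2\gamma}$.

  Let first $S\ge T/64$. Lemmas \ref{lem:cross} and \ref{lem:split}
  give $N_2^2\lesssim HR$ and $N_\infty\lesssim H^{-7/6}$. The power of
  $H$ in \eqref{eq:RT} is negative, so \eqref{eq:RT} is $O(R^{1/q})$.
  The contribution to $\mathsf N$ is $O(T^{2\gamma-1/q})$.

  Otherwise $H\ge T/64$, and we write $m=b_Hm+(1-b_H)m$. For the first
  part, $N_2^2\lesssim TR$ and $N_\infty\lesssim T^{-13/10}$. Its
  contribution is at most
  \[
    CT^{2\gamma+\frac1q-\frac{13}{10}(1-\frac2q)}=CT^{(7q-24)/(10q)}.
  \]
  For the second part, $N_2^2\lesssim T^{4/5}SR$ and
  $N_\infty\lesssim T^{-7/6}$. Its contribution is at most
  \[
    CT^{2\gamma+\frac4{5q}-\frac76(1-\frac2q)}=CT^{(25q-86)/(30q)}.
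  \]
  By \eqref{eq:numbers}, all three exponents in this step are negative.
  Summation over the pieces gives \eqref{eq:weighted}.
\end{proof}

\paragraph{The main theorem.} We can now assemble the proof of Theorem
\ref{thm:main}.

\begin{proof}
  A solution with $T_*=\infty$ is a global weak solution, so the first
  part follows from Theorem \ref{thm:blowup}. We turn to the second
  part.

  \smallskip{\em Step 1. The linear solution.} Let $u_{\rm lin}$ solve
  the linear equation with data \eqref{eq:initial}. The operator $\cL$
  is bounded for the norm $\sum_x(1+|x|)|w(x)|$. For $t\le2$, the
  functions $u_{\rm lin}(t)$ and $\del_tu_{\rm lin}(t)$ are therefore
  $O(\delta)$ in this norm. With the cut-off $\zeta(t)$ of Lemma
  \ref{lem:scales} we have
  \begin{equation}\label{eq:lin}
    u_{\rm lin}=\zeta u_{\rm lin}+\cG F_0,\qquad
    F_0:=-\zeta''u_{\rm lin}-2\zeta'\del_tu_{\rm lin}.
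  \end{equation}
  It suffices to find a function $u$ with $\sup|u|\lesssim\delta$ and
  $u=u_{\rm lin}+\cG|u|^p$. Indeed, $\cL$ is bounded on $\ell^\infty$,
  so such a function is locally Lipschitz and then of class $C^2$ with
  values in $\ell^\infty$. By uniqueness it is the maximal solution.

  \smallskip{\em Step 2. The case $n=2$.} We follow the scheme of
  \cite{MielkePatz}. Since $p>7/2$, there is a number $\alpha$ with
  $\frac1p<\alpha<\frac23(1-\frac2p)$. Plancherel's theorem gives
  $\|G(t)\|_2^2\lesssim\log(2+t)$. With Theorem \ref{thm:schultz} we
  obtain $\|G(t)\|_p\lesssim(1+t)^{-\alpha}$, and thus
  \[
    \|\cG F(t)\|_p\lesssim\int_0^t(1+t-s)^{-\alpha}\|F(s)\|_1\,ds .
  \]
  We use the norm $\|u\|_\cX=\sup_t(1+t)^\alpha\|u(t)\|_p$, which
  dominates $\sup|u|$. By \eqref{eq:lin},
  $\|u_{\rm lin}\|_\cX\lesssim\delta$. Because of $\alpha<1<\alpha p$,
  \[
    \big\|\cG(|u|^p-|w|^p)\big\|_\cX
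    \lesssim(\|u\|_\cX+\|w\|_\cX)^{p-1}\|u-w\|_\cX .
  \]
  For small $\delta$, the contraction principle gives the solution.

  \smallskip{\em Step 3. Function spaces for $n=3$.} We use the Banach
  spaces with the norms
  \begin{align*}
    \|u\|_\cX&:=\sup_{Q\le T}\Lambda_T^4\,(TQ)^\gamma
    \|u\|_{L^q(\Omega_{T,Q})},\\
    \|F\|_\cY&:=\sup_{R\le S}\Lambda_S^9\,(SR)^{1/q}
    \|F\|_{L^{q'}(\Omega_{S,R})} .
  \end{align*}
  We claim that
  \begin{equation}\label{eq:XY}
    \|\cG F\|_\cX+\sup|\cG F|\lesssim\|F\|_\cY .
  \end{equation}
  We fix $T$ and $Q$ and sum \eqref{eq:weighted} over $S$ and $R$. The
  range $S\le64T$ contains $O(\Lambda_T^2)$ pairs, and
  $\Lambda_S\ge\Lambda_T/4$ for $S>T^{1/4}$. Hence
  \[
    (TQ)^\gamma\|\cG F\|_{L^q(\Omega_{T,Q})}
    \lesssim\big(\Lambda_T^2T^{-\eta}+\Lambda_T^{2+3-9}+T^{-1}\big)
    \|F\|_\cY\lesssim\Lambda_T^{-4}\|F\|_\cY .
  \]
  For the supremum we note that $1/\omega\in L^2(\T^3)$, so that
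  $\|G(t)\|_2\lesssim1$. By Theorem \ref{thm:schultz}, the function
  $\|G(t)\|_q^q\lesssim(1+t)^{-\frac76(q-2)}$ is integrable. Therefore
  $\sup|\cG F|\le\|G\|_{L^q}\|F\|_{L^{q'}}\lesssim\|F\|_\cY$, and
  \eqref{eq:XY} is shown.

  On $\Omega_{S,R}\cap\{t\le2\}$ we have $1+|x|\ge S/3$. Since
  $2\gamma<2/q<1$, Step 1 gives
  $\|\zeta u_{\rm lin}\|_\cX+\|F_0\|_\cY\lesssim\delta$. By
  \eqref{eq:lin} and \eqref{eq:XY},
  $\|u_{\rm lin}\|_\cX+\sup|u_{\rm lin}|\lesssim\delta$.

  \smallskip{\em Step 4. The fixed point for $n=3$.} For $p\ge p_*$,
  the function $\cN(u):=\min\{|u|^p,|u|^{p_*}\}$ satisfies
  $|\cN(u)-\cN(w)|\lesssim(|u|+|w|)^{p_*-1}|u-w|$. H\"older's
  inequality, the two identities in \eqref{eq:numbers}, and $4p_*>9$
  give
  \[
    \|\cN(u)-\cN(w)\|_\cY
    \lesssim(\|u\|_\cX+\|w\|_\cX)^{p_*-1}\|u-w\|_\cX .
  \]
  For small $\delta$, the map $u\mapsto u_{\rm lin}+\cG\cN(u)$ is thus
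  a contraction of a ball of radius $C\delta$ in $\cX$. By
  \eqref{eq:XY}, its fixed point satisfies $\sup|u|\le C\delta\le1$.
  Hence $\cN(u)=|u|^p$, and $u$ is the desired solution.
\end{proof}

\section*{Conclusions}

We have determined for which powers small solutions of
$\del_t^2u=\Delta u+|u|^p$ are global on $\Z^2$ and on $\Z^3$,
including the two endpoint cases. Weak dispersion lowers the critical
exponent to $7/2$ in two dimensions. In three dimensions it leaves the
exponent $1+\sqrt2$ unchanged, but it turns blow-up at this power into
global existence. Both effects come from the time scale $L^3$ of the
Bloch expansion.

For continuous periodic media we have obtained only the blow-up half.
The range \eqref{eq:range} cannot be optimal for all of them, since
constant coefficients are included. A converse would require a
non-vanishing quartic term and dispersive estimates for all higher
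Bloch bands. This question, and the case $n\ge4$, are left open.

\appendix

\section{Speed of propagation on the lattice}
\label{app:speed}

We prove Lemma \ref{lem:speed}. The functions $\cos(t\omega)$ and
$\sin(t\omega)/\omega$ are periodic and entire in $k$. We shift the
integration to $k+\ri\mu\nu$ with $\nu=z/|z|$ and $0<\mu\le1$. There we
have $\omega^2=\zeta\cdot\zeta$ with
$\zeta_j=2\sin((k_j+\ri\mu\nu_j)/2)$, and
\[
  2(\operatorname{Im}\omega)^2=|\omega^2|-\operatorname{Re}\omega^2
  \le2|\operatorname{Im}\zeta|^2
  \le2\sum_j4\sinh^2\frac{\mu\nu_j}2\le2(\mu+\mu^3)^2 .
\]
The kernel of $\cos(t\omega)$ is therefore bounded by
$\exp(-\mu|z|+|t|(\mu+\mu^3))$, and $|G(t,z)|$ is bounded by $|t|$
times this quantity. The choice $\mu=1$ gives \eqref{eq:tail}.

For \eqref{eq:speed} we choose $\mu=\la t\ra^{-1/3}$. For $\rho>0$, the
sum of the kernel bound over $|z|>|t|+\rho/2$ is at most
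$C\la t\ra^3e^{-\mu\rho/4}$. We split $w$ at the radius $r+\rho/2$ and
use that $\cos(t\omega)$ is a contraction on $\ell^2$. This yields
\[
  \|\one_{|x|>r+|t|+\rho}\cos(t\omega)w\|_2
  \le\|\one_{|x|>r+\rho/2}\,w\|_2
  +\min\{1,C\la t\ra^3e^{-\mu\rho/4}\}\,\|w\|_2 .
\]
We square, multiply by $2\rho$, and integrate over $\rho>0$ to obtain
\eqref{eq:speed}.

\section{The Hessian of the dispersion relation}
\label{app:hessian}

We prove Lemma \ref{lem:hessian}. With $c_j=\cos k_j$ and
$s_j=\sin k_j$ we have, for $k\ne0$,
\[
  \mathsf M:=\omega D^2\omega
  =\operatorname{diag}(c_1,c_2,c_3)-\frac{s\otimes s}{\omega^2}.
\]
From $\omega^2=\sum_j2(1-c_j)$ and $s_j^2=1-c_j^2$ we calculate
\[
  \det\mathsf M=-\frac\Pi{\omega^2},\qquad
  \Pi:=\sum_j(1-c_j)^2\prod_{i\ne j}c_i .
\]
Let $k_0\ne0$ be a zero of $\Pi$. We claim that $\mathsf M(k_0)\neq0$,
and that there is a direction $e$ such that the quadratic form
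$\del_e\mathsf M(k_0)$ is definite on the kernel of $\mathsf M(k_0)$.
This is true if $\nabla\Pi(k_0)\ne0$: by Jacobi's formula, the kernel
is then one-dimensional, and every $e$ with $\del_e\Pi\neq0$ will do.
There are three cases.

\begin{description}
\item[Case 1.] No $c_j$ vanishes. Then $\Pi=c_1c_2c_3\,\Pi_0$ with
  $\Pi_0=\sum_j(1-c_j)^2/c_j$, and $\del_{k_j}\Pi_0=s_j^3/c_j^2$. The
  gradient can vanish only if all $c_j$ are $\pm1$. In that event,
  $\Pi_0=-4\,\#\{j:c_j=-1\}$, which is not zero for $k_0\ne0$. Hence
  $\nabla\Pi(k_0)\ne0$.
\item[Case 2.] Some, but not all, of the $c_j$ vanish. If $c_1=0$, then
  $\Pi=c_2c_3$. Up to a permutation we therefore have $c_1=c_2=0$ and
  $c_3\ne0$. Then $\del_{k_1}\Pi=-s_1c_3\ne0$.
\item[Case 3.] All $c_j$ vanish. Then $s_j=\pm1$ and
  $\mathsf M=-s\otimes s/6$, with kernel $s^\perp$. Every derivative of
  $\omega^{-2}s\otimes s$ vanishes as a quadratic form on $s^\perp$.
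  For $e=s$, the derivative of the diagonal part is minus the identity.
\end{description}

The claim is shown, and with it the first statement of the lemma.

Around each zero $k_0\in K$ of $\Pi$ we choose a small open box with
one edge parallel to $e$. On a segment in the direction $e$, the
eigenvalues of $\mathsf M$ can be arranged in analytic branches. Their
derivatives are $\xi\cdot\del_e\mathsf M\,\xi$, with unit eigenvectors
$\xi$. If the box is small, each branch either stays away from zero, or
its eigenvector stays close to the kernel of $\mathsf M(k_0)$. A branch
of the second kind is monotone, with a slope that is bounded away from
zero. Each segment of the box therefore meets $N_d$ in a set of length
$O(d)$.

On a segment $I$ of fixed length we have
$\sup_I|f|^2\lesssim\int_I(|f|^2+|f||\del_ef|)$. Integration over the
segments gives \eqref{eq:trace} for the part of $N_d$ in the box.
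Finitely many boxes cover the zeros of $\Pi$ in $K$, and they cover
$N_d$ if $d$ is small. For the remaining values of $d$, inequality
\eqref{eq:trace} is trivial.

\end{document}
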